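\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[A short count of Anosov flows on circle bundles]
{A short count of the Anosov flows on a circle bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot and Fenley showed that a covering of degree $n$ along the fibers of the
unit tangent bundle of a closed oriented hyperbolic surface carries one orbital
equivalence class of Anosov flows if $n$ is odd, and two if $n$ is even. We give
a short proof. Starting from Ghys' theorem, we reduce the question modulo $2$
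with a pair of Dehn twists, and then obtain the number two from Burnside's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed connected oriented surface $\Sigma$ of genus $g\geq 2$, with a
hyperbolic metric. Its geodesic flow $\Phi_0$ is an Anosov flow on the unit
tangent bundle $U=T^1\Sigma$, and so is the lift of $\Phi_0$ to any finite cover
of $U$. A covering of $U$ is \emph{along the fibers} if the preimage of each
fiber is connected.

By a theorem of Ghys \cite{Gh}, lifts of $\Phi_0$ account for all the Anosov
flows on the total space $M$ of such a covering. However, $M$ covers $U$ in many
ways, and it remains to decide which of them give equivalent flows. Barbot and
Fenley \cite{BF} found the answer.

\begin{main}
Suppose that $M$ is a covering of $T^1\Sigma$ along the fibers, of finite degree
$n$. The number of orbital equivalence classes of Anosov flows on $M$ is one for
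$n$ odd, and two for $n$ even.
\end{main}

The proof in \cite{BF} has two parts. The first uses the orbit space and the leaf
spaces of the flow to identify the equivalence classes with the orbits of the
extended mapping class group on the set of coverings. The second computes the
action of the Lickorish generators from the Euler cocycle, brings each covering
to a normal form, and checks an invariant on every generator.

Coverings along the fibers are also called \emph{$n$-spin structures}, and their
orbits had been counted under that name. The closest treatment is by Geiges and
Gonzalo \cite{GG}; see also \cite{RW,Sa}. It replaces the cocycle by tangent
lifts of curves, but it still goes through generators, normal forms and the Arf
invariant.

Our proof needs no orbit space, no generating set for the mapping class group, no
normal form and no Arf invariant. A covering is encoded by a class
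$\xi\in H^1(U;\Z/n)$, and there are three steps.

\begin{enumerate}
\item Pairs of Dehn twists translate $\xi$ by arbitrary even classes of $\Sigma$
(Lemma \ref{le:translate}). This settles the odd case. In the even case, only
$\xi \bmod 2$ can matter.
\item For even $n$, the flow does remember $\xi \bmod 2$ up to diffeomorphism,
because it remembers which closed geodesics lift to closed orbits
(Proposition \ref{pro:parity}).
\item Modulo $2$, every diffeomorphism fixes some covering. By Burnside's lemma
there are then as many orbits of coverings as there are orbits in
$H^1(\Sigma;\Z/2)$, namely two (Proposition \ref{pro:two}).
\end{enumerate}

The ingredients have a history. The formulas of Lemma \ref{le:lifts} are the
basic properties of winding numbers \cite{HJ}, and the action of the Torelli
group behind step (1) was studied by Johnson \cite{Jo1} and Sipe \cite{Si}.
Step (2) uses only the trivial direction of the classification of flows by free
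homotopy classes of periodic orbits \cite{BM}, whose relevance was suggested in
\cite{BF}. The fixed point statement in step (3) is due to Atiyah \cite{At} for
automorphisms of Riemann surfaces, and we prove it by a special case of an
argument of Johnson \cite{Jo2}. The resulting equality of numbers of fixed
points appears in \cite{KS}, and in algebraic form in \cite{GPS}. Our
contribution is to let that equality do the counting, and to observe that only
the weak statement (2) is needed from the dynamics. All these ingredients are
proved below. The results we quote are listed in Section \ref{sub:quoted}.

\section{Background}

\subsection{Conventions and quoted results}\label{sub:quoted}

An \emph{orbital equivalence} is a homeomorphism sending oriented orbits to
oriented orbits. We write $\Diff(\Sigma)$ for the group of all diffeomorphisms of
$\Sigma$, including those that reverse orientation. We regard $p:U\to\Sigma$ as
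the bundle of tangent half-lines. Thus all metrics have their geodesic flows on
the same manifold $U$, and each $f\in\Diff(\Sigma)$ acts on $U$ by its
differential $Df$.

As in \cite{BF}, the starting point is the following.

\begin{theorem}[Ghys \cite{Gh}]\label{th:ghys}
If a closed orientable $3$-manifold $M$ is a circle bundle over $\Sigma$, then
every Anosov flow on $M$ is orbitally equivalent to the lift of $\Phi_0$ by some
finite covering $M\to U$.
\end{theorem}

We also use these textbook facts.

\begin{itemize}
\item[(F1)] A vector field $C^1$-close to an Anosov one is orbitally equivalent
to it by a homeomorphism close to the identity, hence homotopic to it
(structural stability, \cite[\S 18.2]{KH}).
\item[(F2)] Any two hyperbolic metrics on $\Sigma$ are joined by a smooth path of
hyperbolic metrics: uniformize the segment between them \cite{Tr}.
\item[(F3)] Every outer automorphism of $\pi_1\Sigma$ is induced by a
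diffeomorphism (Dehn--Nielsen--Baer, \cite[Theorem 8.1]{FM}).
\item[(F4)] Every nontrivial free homotopy class in $\Sigma$ contains exactly one
oriented closed geodesic, and $\pi_1\Sigma$ has trivial center \cite[Ch.~1]{FM}.
Closed geodesics and closed orbits may be traversed several times.
\item[(F5)] Every nonzero class in $H_1(\Sigma;\Z/2)$ is represented by a
nonseparating simple closed curve, and $\Diff(\Sigma)$ is transitive on such
curves \cite[Chs.~1 and 6]{FM}.
\end{itemize}

\subsection{Tangent lifts of curves}

Let $h$ be the class of the oriented fiber, in $\pi_1U$ or in $H_1(U)$. It is
central and generates the kernel of $\pi_1U\to\pi_1\Sigma$, so
$H_1(U)/\langle h\rangle=H_1(\Sigma)$.

For an oriented immersed closed curve $c$ in $\Sigma$, let $\vec c\in H_1(U)$ be
the class of the loop formed by its tangent directions. Rotating all vectors
through a fixed angle is homotopic to the identity of $U$. Hence reversing $c$
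changes $\vec c$ into $-\vec c$. For $x\in H_1(U)$, we write $c\cdot x$ for the
algebraic intersection number of $c$ with $p_*x$.

\begin{lemma}\label{le:lifts}
\leavevmode
\begin{itemize}
\item[(a)] If $c_1,\dots,c_k$ are the oriented boundary curves of a compact
subsurface $S\subset\Sigma$, then $\vec c_1+\dots+\vec c_k=\chi(S)\,h$.
\item[(b)] The Dehn twist $T_c$ about a simple closed curve $c$ acts on $H_1(U)$
by $(DT_c)_*x=x+(c\cdot x)\,\vec c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend the outward normal of $S$ to a vector field with finitely many zeros.
By the Poincar\'e--Hopf formula, their indices add up to $\chi(S)$. Outside small
discs around the zeros, the field is a section of $U$. This section is a homology
between $\vec c_1+\dots+\vec c_k$ and $\chi(S)h$.

(b) On an annulus $A=\R/\Z\times[0,1]$ around $c$, write
$T_c(s,t)=(s+\theta(t),t)$, where $\theta=0$ near $0$ and $\theta=1$ near $1$.
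These coordinates identify $p^{-1}(A)$ with $A\times S^1$, and $\vec c$ with
$\R/\Z\times\{\mathrm{point}\}$. On the factor $S^1$, the map $DT_c$ acts by a
shear of size $\theta'(t)$. Scaling the shear to zero deforms $DT_c$, relative to
the boundary, to $T_c\times\mathrm{id}$. This map adds $\pm\vec c$ to a loop each
time the loop crosses $A\times S^1$, with the sign of the crossing.
\end{proof}

\section{Coverings along the fibers and their flows}

From now on, $M$ and $n$ are as in the Main Theorem.

\subsection{Coverings as cohomology classes}

A connected covering of $U$ with group $\Gamma\subset\pi_1U$ is along the fibers
exactly when $\Gamma$ surjects onto $\pi_1\Sigma$. Since $h$ is central, this
means that $\Gamma$ is normal and that $h$ generates $\pi_1U/\Gamma$. So the
coverings of degree $k$ along the fibers correspond to the kernels of the
elements of
\[
\cS_k=\{\xi\in H^1(U;\Z/k)\ :\ \xi(h)=1\}.
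\]
When nonempty, $\cS_k$ is an affine space over
$H^1(\Sigma;\Z/k)\cong(\Z/k)^{2g}$. By hypothesis, $\cS_n$ is nonempty. For
$\xi\in\cS_n$, let $M_\xi$ be the corresponding cover and $\Phi_\xi$ the lift of
$\Phi_0$ to $M_\xi$.

\begin{proposition}\label{pro:models}
Every $M_\xi$ is diffeomorphic to $M$, and every Anosov flow on $M$ is orbitally
equivalent to some $\Phi_\xi$ with $\xi\in\cS_n$.
\end{proposition}

\begin{proof}
The $M_\xi$ are oriented circle bundles over $\Sigma$ with the same Euler number
$(2-2g)/n$. So they are all diffeomorphic, and $M$ is one of them.

Let $q:M\to U$ be a covering given by Theorem \ref{th:ghys}. The homomorphism
$(pq)_*:\pi_1M\to\pi_1\Sigma$ has central kernel, and its image is $\pi_1\Sigma'$
for a finite cover $\Sigma'$ of $\Sigma$. This image has trivial center, so
$\pi_1\Sigma'$ is the quotient of $\pi_1M$ by its center. The same holds for
$\pi_1\Sigma$, since $M$ is one of the $M_\xi$. Comparing Euler characteristics
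gives $\Sigma'=\Sigma$, so $q$ is along the fibers. If $k$ is its degree, then
$M$ has Euler number $(2-2g)/k$, and the torsion subgroup of $H_1(M)$ has order
$(2g-2)/k$. Hence $k=n$.
\end{proof}

\subsection{Diffeomorphisms and orbital equivalences}

For $f\in\Diff(\Sigma)$ we have $(Df)_*h=\pm h$, according to whether $f$
preserves or reverses orientation. With the same sign, the formula
\[
f^*\xi=\pm\,\xi\circ(Df)_*
\]
defines an action of $\Diff(\Sigma)$ on $\cS_k$.

The next lemma is classical; compare \cite[\S3.1]{BF}.

\begin{lemma}\label{le:realize}
For $f\in\Diff(\Sigma)$ and $\xi\in\cS_n$, there is an orbital equivalence from
$\Phi_{f^*\xi}$ to $\Phi_\xi$ that covers $f$ up to homotopy.
\end{lemma}

\begin{proof}
Let $m$ be our metric. By (F2) and (F1), there is an orbital equivalence,
homotopic to the identity, from the geodesic flow of $m$ to that of $f^*m$. The
map $Df$ sends the latter flow back to the former. The composition is an orbital
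equivalence from $\Phi_0$ to itself, homotopic to $Df$. It sends the normal
subgroup $\ker f^*\xi$ of $\pi_1U$ onto $\ker\xi$, so it lifts to a homeomorphism
$M_{f^*\xi}\to M_\xi$.
\end{proof}

We need the converse only modulo $2$. For even $n$, let $\bar\xi\in\cS_2$ be the
reduction of $\xi\in\cS_n$. Reduction commutes with the action of
$\Diff(\Sigma)$.

\begin{proposition}\label{pro:parity}
Let $n$ be even. If $\Phi_\xi$ and $\Phi_\eta$ are orbitally equivalent, then
$\bar\xi$ and $\bar\eta$ lie in the same $\Diff(\Sigma)$-orbit.
\end{proposition}

\begin{proof}
An orbital equivalence $F:M_\xi\to M_\eta$ matches the centers of the fundamental
groups, so it induces an outer automorphism of $\pi_1\Sigma$. By (F3), this comes
from some $f\in\Diff(\Sigma)$. Using Lemma \ref{le:realize}, replace $\eta$ by
$f^*\eta$, so that the outer automorphism becomes trivial. Now any loop in
$M_\xi$ and its image under $F$ have freely homotopic projections to $\Sigma$.

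Let $c$ be a closed geodesic with $\xi(\vec c)=0$. Then $c$ lifts to a closed
orbit of $\Phi_\xi$. The image of this orbit under $F$ is a closed orbit of
$\Phi_\eta$. It projects to a closed geodesic freely homotopic to $c$, which is
$c$ itself by (F4). Hence $\eta(\vec c)=0$. By symmetry,
\[
\xi(\vec c)=0\iff\eta(\vec c)=0\qquad\text{for every closed geodesic } c.
\]
Applied to $c$ traversed $n/2$ times, this says that
$\bar\xi(\vec c)=\bar\eta(\vec c)$. These classes $\vec c$, together with $h$,
generate $H_1(U)$. Therefore $\bar\xi=\bar\eta$.
\end{proof}

\section{Counting the orbits}

\subsection{Reduction modulo two}

\begin{lemma}\label{le:translate}
For $\xi\in\cS_n$ and $u\in H^1(\Sigma;\Z/n)$, the classes $\xi$ and $\xi+2u$ lie
in the same $\Diff(\Sigma)$-orbit.
\end{lemma}

\begin{proof}
Let $c$ be an oriented nonseparating simple closed curve. Cutting along $c$
leaves a surface of genus $g-1\geq1$. So there is a subsurface of genus one with
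oriented boundary $c-c'$, for a simple closed curve $c'$ disjoint from $c$. Its
Euler characteristic is $-2$, so $\vec{c'}-\vec c=2h$ by
Lemma \ref{le:lifts}(a). Since $c$ and $c'$ are disjoint and homologous,
Lemma \ref{le:lifts}(b) shows that $B=T_{c'}T_c^{-1}$ acts by
\begin{equation}\label{eq:pair}
(DB)_*x=x+(c\cdot x)(\vec{c'}-\vec c)=x+2(c\cdot x)\,h .
\end{equation}
Thus $B$ translates all of $\cS_n$ by twice the Poincar\'e dual of $c$. These
duals generate $H^1(\Sigma;\Z/n)$.
\end{proof}

\subsection{The count modulo two}

In this subsection $n$ is even, and coefficients are in $\Z/2$. Since $\cS_2$ is
nonempty, $h\neq0$ in $H_1(U)$.

\begin{lemma}\label{le:fixed}
Every $f\in\Diff(\Sigma)$ fixes an element of $\cS_2$.
\end{lemma}

\begin{proof}
It is enough to show that $h$ is not in the image of $(Df)_*-\mathrm{id}$.
Indeed, some linear form then vanishes on this image and equals $1$ on $h$, and
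it is a fixed element of $\cS_2$.

The classes $0$ and $h$ are fixed by $(Df)_*$. By (F5), any other class is
$\vec a$ or $\vec a+h$ for a simple closed curve $a$. So we only have to exclude
$\vec a+\vec b=h$, where $b=f(a)$.

Suppose that this equality holds. Then $a$ and $b$ are homologous modulo $2$.
After an isotopy of $b$ they are transverse, with an even number of crossings.
Smooth the crossings one at a time, respecting orientations. Each smoothing
either merges two closed curves or splits one in two. It does not change the sum
of the tangent lifts, because it can be done in a small disc with all tangent
vectors in one open half-plane, that is, within a contractible subset of $U$.

We end with an even number of disjoint simple closed curves whose sum is zero in
$H_1(\Sigma)$. They form the boundary of a subsurface $S$. As $S$ is orientable
and has an even number of boundary curves, $\chi(S)$ is even. By
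Lemma \ref{le:lifts}(a), $\vec a+\vec b=\chi(S)h=0$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:two}
The group $\Diff(\Sigma)$ has exactly two orbits in $\cS_2$.
\end{proposition}

\begin{proof}
The vector space $H^1(U)$ is the disjoint union of the invariant subspace
$V=H^1(\Sigma)$ and its coset $\cS_2$. The group $\Diff(\Sigma)$ acts on it
linearly, through a finite group $G$. By Lemma \ref{le:fixed}, each $\gamma\in G$
fixes some $\xi_\gamma\in\cS_2$. Then $v\mapsto v+\xi_\gamma$ is a bijection from
the fixed points of $\gamma$ in $V$ to its fixed points in $\cS_2$.

By Burnside's lemma, the number of orbits of a finite group is the average number
of fixed points of its elements. So $G$ has as many orbits in $\cS_2$ as in $V$.
By (F5) and Poincar\'e duality, its orbits in $V$ are $\{0\}$ and
$V\setminus\{0\}$.
\end{proof}

\subsection{Proof of the Main Theorem}

By Proposition \ref{pro:models}, we have to count the flows $\Phi_\xi$,
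$\xi\in\cS_n$, up to orbital equivalence.

If $n$ is odd, then $2$ is invertible modulo $n$. By Lemma \ref{le:translate},
$\cS_n$ is a single orbit. By Lemma \ref{le:realize}, all the $\Phi_\xi$ are
orbitally equivalent.

If $n$ is even, the reduction $\cS_n\to\cS_2$ is surjective, and its fibers are
the sets $\xi+2H^1(\Sigma;\Z/n)$. Each fiber lies in one orbit, by
Lemma \ref{le:translate}. So if $\bar\xi$ and $\bar\eta$ are in the same orbit,
then so are $\xi$ and $\eta$, and $\Phi_\xi$ is orbitally equivalent to
$\Phi_\eta$ by Lemma \ref{le:realize}. The converse is
Proposition \ref{pro:parity}. The equivalence classes therefore correspond
bijectively to the orbits in $\cS_2$, and there are two of these by
Proposition \ref{pro:two}. \qed

\begin{remark}
The map $B$ in \eqref{eq:pair} acts trivially on $H_1(\Sigma)$, yet for $n>2$ it
moves every element of $\cS_n$. So the assertion of \cite[Proposition 4.7]{BF},
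that the Torelli group acts trivially on the coverings, requires $n\leq2$. That
proposition plays no part in their proof of the Main Theorem.
\end{remark}

\begin{remark}
Giroux \cite{Gi} studied the parallel question for contact structures. As
explained in \cite{BF}, his count by the divisors of $n$ treats the affine action
on $\cS_n$ as if it were linear. The proof of Proposition \ref{pro:two} shows why
the linear action does give the right number for $n=2$. For $n>2$, the
translations of Lemma \ref{le:translate} make the two actions differ.
\end{remark}

\end{document}
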